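# The exact linear Turán number of the Berge pentagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ergemlidze, Győri and Methuku proved that the maximum number of edges in a linear 3-uniform hypergraph on $n$ vertices with no Berge 5-cycle is $(n/3)^{3/2}+O(n)$. We determine this maximum exactly for every sufficiently large $n$: it equals the maximum number of triangles in a tripartite graph with $n$ edges. We also prove a stability theorem, and show that their construction is the unique extremal hypergraph when $n=3a^2$ is large.

## 1. Introduction

A 3-graph is *linear* if any two edges share at most one vertex. A *Berge $C_5$* consists of distinct vertices $v_1,\dots,v_5$ and distinct edges $h_1,\dots,h_5$ with $v_i,v_{i+1}\in h_i$, indices modulo 5. Let $\mathrm{ex}_3^{\rm lin}(n,C_5)$ be the maximum number of edges in a linear 3-graph on $n$ vertices with no Berge $C_5$.

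**Previous results.** Bollobás and Győri [2] showed that 3-graphs with no Berge $C_5$ have $O(n^{3/2})$ edges. Ergemlidze, Győri and Methuku [4] proved
$$\mathrm{ex}_3^{\rm lin}(n,C_5)=(n/3)^{3/2}+O(n).\tag{1}$$
Gao, Chang and Sun [7] obtained the same asymptotics when only the linear 5-cycle is forbidden. Recently, Cui, Győri, Zhang and Zhu [3] obtained the same leading term, with error $o(n^{3/2})$, for related problems without linearity, including the number of triangles in a $C_5$-free graph. To our knowledge, (1) is the best known estimate for $\mathrm{ex}_3^{\rm lin}(n,C_5)$, and no exact or stability result was known.

**New results.** For a tripartite graph $\Gamma$, let $\mathcal T(\Gamma)$ be the 3-graph whose vertices are the edges of $\Gamma$ and whose edges are the triangles of $\Gamma$. The construction in [4] is $\mathcal T(K_{a,a,a})$.

Let $f(n)$ be the maximum number of triangles in a tripartite graph with $n$ edges. Write $n=\lfloor k^2/3\rfloor+s$ with $s\ge0$ and $k$ as large as possible. The theorem of Frankl, Füredi and Kalai [5] gives
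$$f(n)=\Big\lfloor\frac k3\Big\rfloor\Big\lfloor\frac{k+1}3\Big\rfloor\Big\lfloor\frac{k+2}3\Big\rfloor+\Big\lfloor\frac{s^2}4\Big\rfloor .\tag{2}$$

**Theorem 1.** *For every sufficiently large $n$,*
$$\mathrm{ex}_3^{\rm lin}(n,C_5)=f(n).$$
*If moreover $n=3a^2$ with $a$ an integer, then $\mathcal T(K_{a,a,a})$ is the unique extremal 3-graph.*

Some lower bound on $n$ is necessary. The Pasch configuration has six vertices and four edges, whereas $f(6)=2$.

Put $\psi(t)=\{t\}(1-\{t\})$, where $\{t\}$ is the fractional part of $t$.

**Corollary 2.** *We have*
$$\mathrm{ex}_3^{\rm lin}(n,C_5)=\Big(\frac n3\Big)^{3/2}-\psi\big(\sqrt{3n}\big)\,\frac n3+O(\sqrt n).$$
*For large $n$, $\mathrm{ex}_3^{\rm lin}(n,C_5)\le(n/3)^{3/2}$, with equality exactly when $n/3$ is a perfect square.*

Thus the error term in (1) oscillates between $0$ and $-(1/12+o(1))n$.

**Theorem 3 (stability).** *There are absolute constants $c,C>0$ with the following property. Let $n^{-1/2}\le\varepsilon\le c$, and let $H$ be a linear 3-graph on $n$ vertices with no Berge $C_5$ and at least $(1-\varepsilon)(n/3)^{3/2}$ edges. Then one can delete at most $C\varepsilon n$ vertices, meeting at most $C\varepsilon n^{3/2}$ edges, so that the remainder embeds in $\mathcal T(\Gamma)$ for a complete tripartite graph $\Gamma$ with at most $(1+C\varepsilon)n$ edges.*

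Section 3 proves stability by analysing near-equality in the path count of [4]. Section 4 describes how other vertices can attach to an almost complete copy of the construction. Section 5 determines the structure of an extremal 3-graph up to $o(n)$ edges, and Section 6 removes the remaining error.

## 2. Preliminaries

Throughout, $H$ is a linear 3-graph on $n$ vertices with no Berge $C_5$, and $|H|$ is its number of edges. We put
$$m=\sqrt{n/3},$$
which need not be an integer.

Two vertices are *adjacent*, written $u\sim v$, if they lie in a common edge. We write $d(v)$ for the degree of $v$, $N(v)$ for its set of neighbours, and $N_2(v)$ for the set of vertices at distance exactly two from $v$.

A *$k$-path* is a sequence of $k+1$ distinct vertices in which consecutive vertices are adjacent and no three consecutive vertices form an edge. A *pentagon* is a cyclic sequence of five distinct vertices with the same two properties. A pentagon gives a Berge $C_5$, so $H$ has none. When checking the pentagons listed below, recall that an adjacent pair determines the third vertex of its edge.

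Besides (1) and (2), we use the following published facts.

* **(F1)** [4, Claim 5]. For each vertex $v$, at most $6d(v)$ edges contain two or more vertices of $N(v)$.
* **(F2)** [4, Claim 6]. For each vertex $v$, $\sum_{p\in N(v)}d(p)\le |N_2(v)|+18d(v)$.
* **(F3)** [1]. A graph with $N$ vertices and average degree $d$ has at least $Nd^3$ ordered walks of length three.
* **(F4)** See [6]. The graph Turán number $\mathrm{ex}(w,C_5)$ equals $\lfloor w^2/4\rfloor$, except that it equals $3,6,7$ for $w=3,4,5$ respectively.

For $W\subseteq V(H)$, at most $\mathrm{ex}(|W|,C_5)$ edges have two or more vertices in $W$. Indeed, choosing one pair in $W$ from each such edge gives a $C_5$-free graph.

### Boxes and the lower bound

Let $X,Y,Z$ be disjoint finite sets. The letters $x,y,z$, possibly decorated, denote elements of these sets respectively. We use the language of axis-parallel geometry in the *box* $X\times Y\times Z$:

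* triples $xyz$ are *points*;
* pairs $xy$, $xz$, $yz$ are *lines*, of *classes* $XY$, $XZ$, $YZ$;
* elements of $X\cup Y\cup Z$ are *planes*.

The line $xy$ lies in the planes $x$ and $y$, and contains the points $xyz$ for $z\in Z$. Two distinct lines are *parallel* if they have the same class, *meet* if they share a point, and are *skew* otherwise. Every statement about boxes is also used with $X,Y,Z$ permuted.

The 3-graph $\mathcal T(\Gamma)$ is clearly linear. A Berge $C_5$ in it would give a closed walk of five steps through points, each step changing one coordinate, with cyclically consecutive steps changing different coordinates. A coordinate cannot change exactly once, and it cannot change three or more times. So the number of steps would be even. Hence
$$\mathrm{ex}_3^{\rm lin}(n,C_5)\ge f(n).$$

In (2), put $\tau=s/(2m)$. Then $0\le\tau\le1+O(1/m)$ and $3m=k+\tau+O(1/m)$. Therefore
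$$f(n)=m^3-\tau m^2+\tau^2m^2+O(m)=m^3-\psi(3m)m^2+O(m).\tag{3}$$

We also need the following fact.

* **(F5)** A tripartite graph with $n$ edges has at most $m^3$ triangles. Equality holds only for $K_{m,m,m}$, apart from isolated vertices.

To see this, suppose that $b$ edges join $X$ and $Y$. A vertex $z$ of degree $d$ lies in at most $\min(b,d^2/4)\le d\sqrt b/2$ triangles. The total is at most $(n-b)\sqrt b/2\le m^3$. Equality forces $b=m^2$, and forces the neighbourhood of every non-isolated $z$ to span a $K_{m,m}$, which contains all $b$ edges.

Corollary 2 follows from Theorem 1, (3) and (F5).

### Charts

A *chart* in $H$ is a box together with an identification of some of its lines with distinct vertices of $H$. These lines are *present* and the others are *absent*. The vertices used are *labelled*. A point is *perfect* if its three lines are present and form an edge of $H$. Otherwise it is *defective*.

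## 3. Stability

**Proposition 4.** *There is an absolute constant $c_0>0$ such that, if $1\le t\le c_0m$ and $|H|\ge m^3-tm^2$, then $H$ has a chart with the following properties.*

1. *The box has $n+O(tm)$ lines, and $|X|,|Y|,|Z|=m+O(\sqrt{tm})$.*
2. *There are $O(tm)$ unlabelled vertices, $O(tm^2)$ defective points, and at least $m^3-O(tm^2)$ perfect points.*
3. *Adjacent labelled vertices are lines that meet.*

Three pairwise meeting lines pass through one point. So Theorem 3 follows from this proposition, with $t=2\varepsilon m$, and (1).

**Proof.** Repeatedly delete vertices of degree less than $m/4$. If $r$ vertices are deleted, (1) gives
$$m^3-tm^2-rm/4\le m^3(1-r/n)^{3/2}+O(m^2)\le m^3-rm/3+O(m^2).$$
Hence $r=O(tm)$. The remaining 3-graph $H'$ has at least $m^3-O(tm^2)$ edges and average degree $\bar d\ge m-O(t)$. By (F2), each of its degrees satisfies $d(v)(m/2-18)\le n$. So its maximum degree is $O(m)$. We work in $H'$ until the chart has been defined.

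**Tips and cross edges.** For an edge $e=\{a,b,c\}$, let $S(e)$ be the set of vertices outside $e$ adjacent to at least two vertices of $e$. Let $R(e)$ be the set of vertices with no neighbour in $e\cup S(e)$. Write $\mathbb E$ for the average over edges $e$. By (F1), $\mathbb E|S(e)|\le18$, so
$$\mathbb E|V(H')\setminus R(e)|=O(m).$$

Call $w\in R(e)$ a *tip* of $e$ if it belongs to at least two of $N_2(a),N_2(b),N_2(c)$. Suppose $w$ is a tip and $a\sim p\sim w\sim q\sim b$. Then $p,q\notin e\cup S(e)$, so $p\ne q$. Since $a,p,w,q,b$ is not a pentagon, $\{p,q,w\}$ is an edge.

This holds for every choice of $p$ and $q$, so both are unique by linearity. Also $w\notin N_2(c)$, since the same argument would force a common neighbour of $w$ and $c$ to equal $q$. Call $\{p,q,w\}$ a *cross edge* of $e$. Tips and cross edges are in bijection. Let $T(e)$ be their number.

Let $Q(e)$ count the triples $(v,p,g)$ with $v\in e$, $p\sim v$ and $p\in g\in H'$. Exactly $2T(e)$ of these triples have $g$ a cross edge of $e$. By (F2),
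$$\mathbb EQ\le\mathbb E\sum_{v\in e}|N_2(v)|+O(m)\le n+\mathbb ET+O(m).$$
On the other hand, (F3) applied to the adjacency graph of $H'$ gives
$$\sum_eQ(e)=\sum_v\sum_{p\sim v}d(v)d(p)\ge2|V(H')|\,\bar d^{\,3}.$$
Thus $\mathbb EQ\ge6\bar d^{\,2}\ge2n-O(tm)$. The two estimates yield
$$\mathbb E(n-T)=O(tm),\qquad \mathbb E(Q-2T)=O(tm).$$

Let $M(e)$ count the quadruples $(e',v,p,g)$ in which $v,p$ are distinct vertices of $e$, $e'\ni v$ and $g\ni p$ are edges, and $g$ is not a cross edge of $e'$. Double counting gives $\mathbb EM=\mathbb E(Q-2T)$. All three quantities are nonnegative, so we can fix $e=\{a,b,c\}$ with
$$n-T(e),\quad Q(e)-2T(e),\quad M(e)\ =\ O(tm).\tag{4}$$

**Coordinates.** Let $X,Y,Z$ be the sets of edges other than $e$ through $a,b,c$ respectively. Two elements of different sets are *joined* if some cross edge of $e$ intersects both. Each cross edge joins exactly one pair.

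We claim that all but $O(tm)$ pairs are joined. For all but $M(e)$ pairs $(x,y)$, the edge $y$ is a cross edge of $x$. In that case some $p\in x\setminus\{a\}$ is adjacent to some $q\in y\setminus\{b\}$. If the edge $g$ through $p,q$ is a cross edge of $e$, then $x$ and $y$ are joined. Otherwise $(a,p,g)$ is one of $Q(e)-2T(e)$ triples, each of which arises from at most two pairs $(x,y)$. The claim follows from (4).

Discard every element that is joined to less than nine tenths of one of the other two sets. The sets have sizes between $m/5$ and $O(m)$. So we discard $O(t)$ elements, and these intersect $O(tm)$ cross edges. Keep the names $X,Y,Z$ for the remaining sets. If $c_0$ is small, each remaining element is joined to at least four fifths of each of the other two sets.

No $p\in N(a)$ lies in cross edges $\{p,q,w\}$ and $\{p,q',w'\}$ with $q\sim b$ and $q'\sim c$, because $b,q,p,q',c$ would be a pentagon. So each $x\in X$ can be written as $\{a,x_Y,x_Z\}$, where the cross edges joining $x$ to $Y$ use $x_Y$, and those joining it to $Z$ use $x_Z$. Use the same notation for $Y$ and $Z$.

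A joined pair $x,y$ now has a unique cross edge $\{x_Y,y_X,w\}$. Label its tip $w$ by the line $xy$, and do the same for the other classes. This gives a chart in $H$ with $O(tm)$ absent lines and $O(tm)$ unlabelled vertices.

**Verification.** Suppose $x\ne x'$. If $xy\sim x'y'$ in $H$, choose $\tilde y\notin\{y,y'\}$ joined to both $x$ and $x'$. Then $xy,\ x_Y,\ \tilde y_X,\ x'_Y,\ x'y'$ is a pentagon. If $xy\sim x'z$, then $xy,\ x_Y,\ a,\ x'_Z,\ x'z$ is a pentagon. By symmetry, this proves property 3.

All but $O(tm^2)$ edges of $H'$ have three labelled vertices, and these edges are perfect points. Hence there are at least $m^3-O(tm^2)$ perfect points.

The three products $P_i=|X||Y|,\ |X||Z|,\ |Y||Z|$ have sum $3m^2+O(tm)$. By the AM–GM inequality, $|X||Y||Z|\le m^3+O(tm^2)$, which proves property 2. Finally, $|X||Y||Z|\ge m^3-O(tm^2)$ gives
$$\sum_i\big(P_i/m^2-1-\log(P_i/m^2)\big)=O(t/m).$$
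So $P_i=m^2(1+O(\sqrt{t/m}))$, and property 1 follows. ∎

## 4. Robust charts

Let $D\ge10$. A chart is *$D$-robust* if $|X|,|Y|,|Z|\ge10D$, every plane contains a present line, and every present line contains at most $D$ defective points. Each plane then contains at most $D$ absent lines of each class.

In this section we fix a $D$-robust chart. The choices below are possible because requiring a point of a given present line to be perfect excludes at most $D$ values of its free coordinate.

**Lemma 5.**

*(a) Adjacent labelled vertices meet.*

*(b) Two labelled vertices that meet are not joined by a 2-path.*

**Proof.** (a) Let $x\ne x'$. Suppose $xy\sim x'y'$. Choose $z$ with $xyz$ and $x'y'z$ perfect. Then choose $y''\notin\{y,y'\}$ with $xy''z$ and $x'y''z$ perfect. We obtain the pentagon $xy,\ xz,\ y''z,\ x'z,\ x'y'$.

Suppose $xy\sim x'z$. Choose $z'\ne z$ with $xyz'$ perfect and $x'z'$ present. Then choose $y'\ne y$ with $xy'z'$, $x'y'z'$ and $x'y'z$ perfect. We obtain the pentagon $xy,\ xz',\ y'z',\ x'y',\ x'z$.

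(b) Let $xy,w,xz$ be a 2-path. Choose $z'\ne z$ and then $y'\ne y$ so that $xyz'$, $xy'z'$ and $xy'z$ are perfect, and $w$ is not a line in the plane $y'$ or $z'$. Then $w,\ xy,\ xz',\ xy',\ xz$ is a pentagon. ∎

An edge with at least two labelled vertices *occupies* the point where they meet. By Lemma 5(b), each point is occupied by at most one edge.

An unlabelled vertex *has a star* of a given class if it has more than $4D$ labelled neighbours of that class. The star is the set of these neighbours.

**Lemma 6.** *Let $w$ be unlabelled.*

*(a) If $w$ is adjacent to $xy$ and $x'y'$, where $x\ne x'$ and $y\ne y'$, then $xy'$ and $x'y$ are absent.*

*(b) The lines of a star lie in one plane, called its centre.*

*(c) Suppose $w$ has an $XY$-star with centre $x$. Then $w$ has no neighbour of class $XZ$. If $w\sim y'z$, then $xz$ is absent.*

*(d) Suppose $w$ has an $XY$-star with centre $x$. If an unlabelled neighbour $q$ of $w$ is adjacent to $x'z$ with $x'\ne x$, then $xz$ is absent.*

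*(e) For any edge $\{xy,p,q\}$, there are no distinct $x',x''\in X\setminus\{x\}$ with $p\sim x'y$ and $q\sim x''y$.*

**Proof.** (a) If $xy'$ is present, choose $z$ with $xyz$, $xy'z$ and $x'y'z$ perfect. Then $w,\ xy,\ xz,\ y'z,\ x'y'$ is a pentagon. The case of $x'y$ is symmetric.

(b) Regard the $XY$-neighbours of $w$ as the edges of a bipartite graph without isolated vertices. By (a), this graph has no path with three edges. So it is a forest in which the edges of each component share a vertex.

If $xy$ is an edge of one component, then by (a) every vertex outside that component forms an absent line with $x$ or $y$. There are at most $2D$ such vertices. If there were two or more components, the forest would therefore have at most $4D$ vertices, and fewer than $4D$ edges.

(c) Two skew lines have a unique *transversal*, the line meeting both. We first show that if the transversal meets one of them in a perfect point, then they are not both neighbours of $w$. By symmetry, take the lines to be $xy$ and $x'z$, with $xyz$ perfect. Choose $y'\ne y$ with $xy'z$ and $x'y'z$ perfect. Then $w,\ xy,\ xz,\ y'z,\ x'z$ would be a pentagon.

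Now let $w$ have an $XY$-star with centre $x$. A neighbour $xz$ is excluded by Lemma 5(b). A neighbour $x'z$ with $x'\ne x$ is excluded by choosing $xy$ in the star with $x'yz$ perfect. If $xz$ is present, a neighbour $y'z$ is excluded by choosing $xy$ in the star with $y\ne y'$ and $xyz$ perfect.

(d) If $xz$ is present, choose $xy$ in the star so that $xyz$ and $x'yz$ are perfect and $\{w,q,xy\}$ is not an edge. Since $w\not\sim x'z$ by (c), the sequence $w,\ xy,\ yz,\ x'z,\ q$ is a pentagon.

(e) Otherwise, choose $z$ so that $x'yz$ and $x''yz$ are perfect and neither $p$ nor $q$ is a line in the plane $z$. Then $p,\ x'y,\ yz,\ x''y,\ q$ is a pentagon. ∎

By (c), a vertex has at most two stars. Call it *single* if it has one and *double* if it has two. Up to symmetry, (c) shows that a double vertex has an $XY$-star with centre $x$ and a $YZ$-star with centre $z$, has no other labelled neighbours, and $xz$ is absent. We call $xz$ its *name*. Every edge consisting of a double vertex and two labelled vertices occupies a point on its name.

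## 5. The structure up to $o(n)$ edges

In Sections 5 and 6 we consider an arbitrary sequence of 3-graphs $H$ with $n\to\infty$ and $|H|\ge f(n)$. We may pass to subsequences.

**Proposition 7.** *Along a subsequence, there are a constant $\theta\in[0,1)$ and charts with the following properties.*

1. *$|X|,|Y|,|Z|=m+O(\sqrt m)$, and there are $o(m^2)$ defective points.*
2. *There are $(2\theta+o(1))m$ unlabelled vertices.*
3. *If $\theta>0$, all but $o(m)$ unlabelled vertices can be assigned distinct planes, so that each is adjacent to at least $\theta m/2$ present lines of one class in its plane.*

**Proof.** By (3), Proposition 4 applies with $t=1$. Call the resulting chart the *first chart*.

**Step 1: a robust chart.** Call a line *bad* if it contains more than $m^{0.9}$ defective points. There are $O(m^{1.1})$ bad lines, and they include all absent lines. Delete the $O(m^{1/4})$ planes containing more than $m^{0.85}$ bad lines, and declare the remaining bad lines absent.

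The new chart is $D$-robust for $D=2m^{0.9}$, and its sides are $m+O(\sqrt m)$. It has $O(m^{1.1})$ absent lines, at most $m^{0.85}$ in each plane. Its set $U$ of unlabelled vertices has size $O(m^{5/4})$. From now on, terminology refers to this chart.

Call a vertex of $U$ *tame* if in the first chart it was a line with at most $m/2$ defective points. Only $O(m)$ vertices of $U$ are not tame. Consider a tame vertex with former label $xz$. By property 3 of Proposition 4, its labelled neighbours have the form $xy$ or $yz$. It has a star centred at each of $x,z$ that was not deleted. So all its labelled neighbours belong to its stars. It is double only if $xz$ was a bad line. Hence there are $O(m^{1.1})$ double vertices in total.

Call an edge *regular* if it has a labelled vertex, and each of its labelled vertices belongs to a star of each of its unlabelled vertices. By (1), there are $O(m^{15/8})$ edges inside $U$. Each non-tame vertex of $U$ has at most $12D$ labelled neighbours outside its stars. Thus all but $o(m^2)$ edges are regular.

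**Step 2: counting regular edges.** For each absent line that is a name, select one double vertex with that name. Let $\mu$ be the number of absent lines that are not names. Let $j$ be the number of vertices of $U$ that are neither single nor selected.

Let $E_0$ count the regular edges with at least two labelled vertices. They occupy distinct points, none on the $\mu$ absent lines that are not names. Each of those lines has $m-O(m^{0.85})$ points on no other absent line. Therefore
$$\Lambda_1:=|X||Y||Z|-\mu m-E_0\ge-o(m^2).$$

Next consider a regular edge $\{xy,p,q\}$ with $p,q\in U$. By Lemma 6(e), the $XY$-stars of $p$ and $q$ have different centres, say $x$ and $y$ respectively. If $p$ is double with name $xz$, then Lemma 6(d), applied to the star of $q$, shows that $yz$ is absent. So each double vertex lies in at most $2m^{0.85}$ regular edges with one labelled vertex. There are $O(m^{1.95})$ such edges in total.

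It remains to count edges with two single vertices. We give the notation for class $XY$ and define the same quantities for the other classes. A single vertex with an $XY$-star is *over* the centre of that star. Let $a_x$ and $a_y$ be the numbers of vertices over $x$ and $y$. Let $e_{xy}$ count the edges $\{xy,p,q\}$ with $p$ over $x$ and $q$ over $y$; it is zero if $xy$ is absent. By linearity,
$$e_{xy}\le\min(a_x,a_y).$$
Let $\Lambda_2\ge0$ be the sum of $\min(a_x,a_y)-e_{xy}$ over all lines of all three classes.

For $i\ge1$, the $i$th *layer* of class $XY$ is the pair $A_i=\{x:a_x\ge i\}$, $B_i=\{y:a_y\ge i\}$. Then $\sum_{x,y}\min(a_x,a_y)=\sum_i|A_i||B_i|$. Associate with this layer the numbers
$$\alpha=\frac{|A_i|}{|X|},\qquad\beta=\frac{|B_i|}{|Y|},\qquad\gamma=\frac{\alpha+\beta}2,\qquad\delta=\min(\gamma,1-\gamma).$$
Sums of these quantities run over all layers of all classes. Since $|U|=O(m^{5/4})$, we have $\sum\gamma=O(m^{1/4})$. Hence there are $2m\sum\gamma+o(m)$ single vertices, and
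$$|H|=|X||Y||Z|-\mu m+m^2\sum\alpha\beta-\Lambda_1-\Lambda_2+o(m^2).\tag{5}$$

**Step 3: at most one layer is far from both empty and complete.** Put $k=|X|+|Y|+|Z|$, and write the number of lines of the box as $k^2/3-\sigma$. Expanding the sides around $k/3$ gives $0\le\sigma=O(m)$ and
$$|X||Y||Z|=k^3/27-\sigma m+O(m^{3/2}).$$
Counting vertices gives
$$n=k^2/3-\sigma-\mu+j+2m\sum\gamma+o(m).$$
So $\tau:=3m-k$ is $O(m^{1/4})$, and
$$\tau=\sum\gamma+\frac{j-\sigma-\mu}{2m}+o(1),\qquad \frac{k^3}{27}=m^3-\tau m^2+o(m^2).\tag{6}$$

Put $\lambda=(j+\sigma+\mu)/(2m)$. Substitute (6) into (5). Since $k$ is an integer, $\psi(3m)=\psi(\tau)$. Thus $|H|\ge f(n)$ and (3) give
$$\lambda+\sum\delta(1-\delta)+\frac14\sum(\alpha-\beta)^2+\frac{\Lambda_1+\Lambda_2}{m^2}\le\psi(\tau)+o(1).\tag{7}$$

Choose a layer with the largest $\delta$, and mark its parameters with an asterisk. Set
$$S=\lambda+\sum\delta,\qquad \rho=S-\delta_*.$$
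By (6), $\tau$ is within $S+o(1)$ of an integer. So $\psi(\tau)\le\psi(\min(S,1/2))+o(1)$. On the other hand,
$$\lambda+\sum\delta(1-\delta)\ge(1-\delta_*)S\ge\psi(\min(S,1/2))+\min(\rho^2,\rho/2).$$
For the last inequality, if $S\le1/2$ then $(1-\delta_*)S-\psi(S)=S\rho\ge\rho^2$. If $S>1/2$, then $(1-\delta_*)S-1/4=\rho/2+(1/2-\delta_*)(S-1/2)$.

Comparing with (7), we conclude that
$$\rho=o(1),\qquad \alpha_*-\beta_*=o(1),\qquad \Lambda_1,\Lambda_2=o(m^2).\tag{8}$$
In particular, $j,\mu=o(m)$.

Pass to a subsequence on which $\gamma_*$ converges. If its limit lies in $(0,1)$, call the limit $\theta$ and call the marked layer *partial*. Otherwise put $\theta=0$, and let no layer be partial. In either case, the sum of $\delta$ over the non-partial layers is $o(1)$.

**Step 4: almost complete layers give new planes.** We treat class $XY$; the other classes are treated in the same way. If the partial layer has this class, denote it by $(A,B)$, so that $|A|,|B|=(\theta+o(1))m$. Otherwise put $A=B=\varnothing$. Write $\bar A=X\setminus A$ and $\bar B=Y\setminus B$.

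Let $h=O(m^{1/4})$ be the number of non-partial layers of this class with $\gamma>1/2$. Since $a_x=\sum_i1_{A_i}(x)$, and similarly for $a_y$, (8) gives
$$\begin{gathered}
\sum_x|a_x-h-1_A(x)|+\sum_y|a_y-h-1_B(y)|=o(m),\\
\sum_{x,y}|e_{xy}-h-1_A(x)1_B(y)|=o(m^2).
\end{gathered}\tag{9}$$

Define a bipartite graph $F$ by joining $p$ over $x$ to $q$ over $y$ when $\{xy,p,q\}\in H$. Each vertex has at most one $F$-neighbour over each plane. The graph has the following property.

> **(L)** Let $p$ be over $x$ and $q$ over $y$, both adjacent in $H$ to $xy$. If $F$ contains a path $p,q',p',q$, then $pq\in F$.

Indeed, $q'$ is not over $y$ and $p'$ is not over $x$. So $xy,p,q',p',q$ is a pentagon unless $\{xy,p,q\}\in H$.

Since $\theta<1$, averaging in (9) gives $x_0\in\bar A$ and $y_0\in\bar B$ with $a_{x_0}=a_{y_0}=e_{x_0y_0}=h$ and
$$\sum_x(h-e_{xy_0})+\sum_y(h-e_{x_0y})=o(m).\tag{10}$$
Let $p_1q_1,\dots,p_hq_h$ be the edges of $F$ with $p_i$ over $x_0$ and $q_i$ over $y_0$. Let $p_i(x)$ be the $F$-neighbour of $q_i$ over $x$, and let $q_i(y)$ be the $F$-neighbour of $p_i$ over $y$, when these exist. All these vertices are distinct.

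Say that $i$ *succeeds* at $(x,y)$ if $p_i(x)$ and $q_i(y)$ exist and are adjacent in $F$. Let $\phi(x,y)$ count the indices $i\le h$ that do not succeed. We claim that
$$\sum_{x,y}\phi(x,y)=o(m^2).\tag{11}$$

If $x=x_0$ or $y=y_0$, existence of both vertices implies success. Otherwise we can apply (L) to the path $p_i(x),q_i,p_i,q_i(y)$. In all cases,
$$\phi(x,y)\le(h-e_{xy_0})+(h-e_{x_0y})+(a_x-e_{xy})+(a_y-e_{xy}).$$
By (9) and (10), this sums to $o(m^2)$ over $(A\times B)\cup(\bar A\times\bar B)$.

If $A$ and $B$ are nonempty, choose $y_1\in B$ with
$$\sum_{x\in A}\big(\phi(x,y_1)+a_x-e_{xy_1}\big)=o(m).$$
Fix $(x,y)\in A\times\bar B$. Suppose that $i$ succeeds at $(x,y_1)$, that $q_i(y)$ exists and has an $F$-neighbour $p'$ over $x$, and that $p'$ has an $F$-neighbour over $y_1$. By (L), applied to the path $p',q_i(y),p_i,q_i(y_1)$, we have $p'q_i(y_1)\in F$. Hence $p'=p_i(x)$, and $i$ succeeds at $(x,y)$. Different indices give different vertices $p'$, so
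$$\phi(x,y)\le\phi(x,y_1)+(h-e_{x_0y})+(a_y-e_{xy})+(a_x-e_{xy_1}).$$
This sums to $o(m^2)$ over $A\times\bar B$. The set $\bar A\times B$ is symmetric, so (11) holds.

**Step 5: the final chart.** Label each selected double vertex by its name. Add planes $z_1,\dots,z_h$ to $Z$, and label $p_i(x)$ by $xz_i$ and $q_i(y)$ by $yz_i$. Do the same for the other two classes. Lines lying in two new planes are absent.

In the old box, at least $E_0-O(jm)$ points are now perfect. By (8), this is all but $o(m^2)$ of its points. By (11), there are $o(m^2)$ defective points with exactly one new coordinate. Only $O(m^{3/2})$ points have two or more new coordinates. This proves property 1.

Exactly $a_x-e_{xy_0}$ vertices over $x$ remain unlabelled, and similarly over $y$. So by (9), (10) and $j=o(m)$, the unlabelled vertices consist, up to $o(m)$ additions and omissions, of one vertex over each plane of the partial layer. This proves property 2.

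Finally, (9) gives $\sum_{A\times B}(a_x+a_y-2e_{xy})=o(m^2)$. If $\theta>0$, it follows that only $o(m)$ vertices over $A\cup B$ have fewer than $\theta m/2$ neighbours in $F$. This proves property 3. ∎

## 6. Proof of Theorem 1

Start with the chart from Proposition 7. Choose $D=o(m)$ such that $\sqrt m=o(D)$ and the number of defective points is $o(D^2)$. Only $o(D)$ lines contain more than $D/2$ defective points. Declare all of them absent. The chart is now $D$-robust. As long as possible, label an unlabelled vertex by an absent line while keeping the chart $D$-robust.

We now reuse some letters. Let $U$ be the set of unlabelled vertices, let $u=|U|$, and let $\mu$ be the number of absent lines. Then
$$\mu=o(D),\qquad u=(2\theta+o(1))m,$$
and there are still $o(m^2)$ defective points.

### 6.1 The case $u\le\mu$

Each $w\in U$ lies in at most $m-D/2$ edges with two labelled vertices. Otherwise $w$ is double, and these edges occupy distinct points on its name. Labelling $w$ by its name would leave at most $D/2+O(\sqrt m)\le D$ defective points on that line, contrary to maximality. Hence at most $u(m-D/2+u)$ edges intersect $U$.

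Let $\Gamma$ be the tripartite graph of present lines. It has $n-u$ edges, and every edge of $H$ disjoint from $U$ is a triangle of $\Gamma$. Adding $u$ absent lines to $\Gamma$ creates at least
$$u(m-O(\sqrt m)-\mu)=u(m-o(D))$$
triangles. If $u>0$, this gives $|H|<f(n)$, a contradiction.

So $u=0$ and $H\subseteq\mathcal T(\Gamma)$. Since $|H|\ge f(n)$, we conclude that $H=\mathcal T(\Gamma)$ and $|H|=f(n)$.

### 6.2 The case $u>\mu$

Put $s=u-\mu\ge1$, so that the box has $n-s$ lines. We shall prove
$$|H|\le|X||Y||Z|+\lfloor s^2/4\rfloor.\tag{12}$$

Call a plane *full* if all its lines are present. All but $o(m)$ planes are full. If $\theta=0$, put $J=U$. If $\theta>0$, let $J$ be the set of vertices of $U$ having no star with a full centre. By Proposition 7, $|J|=o(m)$ in both cases.

Call a plane *dirty* if it is not full, or if some $v\in J$ has, in some class, at least one labelled neighbour in the plane and at most one outside it. Each choice of $v$ and of a class accounts for at most four planes. So there are $o(m)$ dirty planes. The other planes are *clean*.

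A line or point is *outer* if it lies in a clean plane, and *inner* otherwise. Every outer line is present. A vertex is *loose* if it lies in no edge whose other two vertices are labelled. Loose vertices are unlabelled.

**Lemma 8.** *Suppose an edge has exactly one vertex in some clean plane. Then $\theta>0$, and the other two vertices of the edge are loose.*

**Proof.** Let the edge be $\{xy,p,q\}$ and the clean plane be $x$. By Lemma 6(e), one of $p,q$, say $p$, has at most one neighbour $x'y$ with $x'\ne x$. If $p$ were labelled, it would be a line $yz$ and would have many such neighbours. So $p\in U$.

Since $x$ is full, Lemma 6(a) shows that every $XY$-neighbour of $p$ lies in the plane $x$ or $y$. So at most one lies outside $x$. As $x$ is clean, $p\notin J$. Thus $\theta>0$, and $p$ has a star with a full centre. By Lemma 6(c), this star contains all labelled neighbours of $p$. It must therefore be an $XY$-star with centre $x$. It follows that $p$ is loose and $q$ is unlabelled.

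Suppose $q$ forms an edge with two labelled vertices. This edge differs from $\{xy,p,q\}$, so by Lemma 5(b) neither labelled vertex meets $xy$. By Lemma 6(d), neither has the form $x'z$ with $x'\ne x$. So neither has class $XZ$, and they are $x'y'$ and $y'z$ with $y'\ne y$. Lemma 6(a) forces $x'=x$. But $p\sim xy''$ for some $y''\notin\{y,y'\}$, which contradicts Lemma 6(e). ∎

In particular, if a point in a clean plane is occupied, then its edge contains both lines of that plane through the point.

**Representatives of inner lines.** Let $\eta=o(m^2)$ be the number of unoccupied outer points. Consider the triples $(x_0,y_0,z_0)$ of clean planes for which the lines $x_0y_0$, $x_0z_0$, $y_0z_0$ contain only perfect points. Only $o(m^2)$ lines contain a defective point, so there are $(1-o(1))m^3$ such triples.

For such a triple, let $\nu$ count the unoccupied points of the forms $x_0yz$, $xy_0z$, $xyz_0$ with $x,y,z$ dirty. Each of these points lies in exactly one clean plane. A uniformly random triple contains a given plane with probability at most $(1+o(1))/m$. So we can fix a triple with
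$$\nu\le(1+o(1))\,\eta/m.\tag{13}$$

Let $yz$ be an inner line. If $x_0yz$ is occupied, define the *representative* $[yz]$ to be the third vertex of the edge through $x_0y$ and $x_0z$. Define $[xz]$ using $y_0$, and $[xy]$ using $z_0$. Exactly $\nu$ inner lines have no representative. A representative $[\ell]$ is either the labelled vertex $\ell$ or a vertex of $U$. It is neither loose nor an outer line.

**Lemma 9.**

*(a) Distinct lines have distinct representatives.*

*(b) Adjacent representatives represent lines that meet.*

*(c) Representatives of meeting lines are joined by a 3-path whose interior vertices are outer lines. They are not joined by a 2-path whose middle vertex is not an outer line.*

**Proof.** (a) A vertex $w$ representing two lines lies in $U$. If the lines are $yz$ and $y'z'$, then $x_0y,\ w,\ x_0z'$ is a 2-path, contrary to Lemma 5(b). If they have different classes, say $yz$ and $xz'$, then $w$ is adjacent to $x_0y$ and $xy_0$. This contradicts Lemma 6(a), since $x_0y_0$ is present.

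(b) By symmetry it suffices to consider $[yz]\sim[y'z']$ and $[yz]\sim[xy']$, with $y\ne y'$. These would give, respectively, the pentagons
$$[yz],\ x_0y,\ x_0z_0,\ x_0y',\ [y'z']\qquad\text{and}\qquad[yz],\ x_0y,\ x_0z_0,\ y'z_0,\ [xy'].$$

(c) The 3-path is $[xz],\ y_0z,\ x_0z,\ [yz]$. Each of its edges contains at least two outer lines. A 2-path as in the statement would use different edges, and so would complete a pentagon. ∎

By Lemma 9, an edge with at least two representatives determines an inner point, and different edges determine different points. Call these points *used*. Let $\eta'$ be the number of unused inner points.

Let $W$ be the set of vertices that are neither outer lines nor representatives. Then $|W|=s+\nu$. Let $e_W$ count the edges with at least two vertices in $W$.

By Lemma 8, an edge containing an outer line either occupies an outer point or has two loose vertices, which lie in $W$. Any other edge has two representatives or two vertices in $W$. Consequently,
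$$|H|\le|X||Y||Z|-\eta-\eta'+e_W,\qquad e_W\le\mathrm{ex}(s+\nu,C_5).\tag{14}$$

Suppose $\nu\ge1$. By (13), $\nu=o(m)$. Using (F4), $\theta<1$ and (13), we get
$$e_W-\lfloor s^2/4\rfloor\le\nu(s/2+\nu/4)+3=(\theta+o(1))m\nu<\eta.$$
So (12) holds. It also follows directly from (14) and (F4) when $\nu=0$ and $s\notin\{3,4,5\}$.

### 6.3 The remaining case: $\nu=0$ and $s\in\{3,4,5\}$

Here $\theta=0$. So, by Lemma 8, no edge contains exactly one outer line. Also, every inner line has a representative.

Suppose (12) fails. Then $e_W-\eta'>\lfloor s^2/4\rfloor$. By (F4),
$$\eta'\le1,\qquad\text{and}\qquad\eta'=0\ \text{ if } s=5.\tag{15}$$

No edge lies inside $W$. Such an edge would give $e_W=1$ for $s=3$, and $e_W\le4$ for $s=4$. For $s=5$, write it as $\{w_1,w_2,w_3\}$. The six other edges counted by $e_W$ would cover all but at most one of the pairs between $\{w_1,w_2,w_3\}$ and $\{w_4,w_5\}$. We may take the possible exception to be $w_1w_4$. Then $w_1,w_2,w_4,w_3,w_5$ is a pentagon.

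By Mantel's theorem, there are therefore three pairwise adjacent vertices $w_1,w_2,w_3\in W$. The three edges joining them have distinct third vertices, which are representatives $[t_1],[t_2],[t_3]$. Any two of these representatives are joined by both a 2-path and a 3-path using only these three edges. Since $H$ has no pentagon, we obtain:

> **(∗)** No two of $[t_1],[t_2],[t_3]$ are joined by a 2-path or a 3-path whose vertices avoid $W$.

Representatives of parallel lines are joined by such a path. It is $[yz],x_0y,[yz']$ if the lines share a plane, and $[yz],x_0y,x_0z',[y'z']$ otherwise. Representatives of meeting lines are also joined by such a path, by Lemma 9(c). So $t_1,t_2,t_3$ are pairwise skew, and we may write
$$t_1=y_1z_2,\qquad t_2=z_1x_2,\qquad t_3=x_1y_2,$$
with $x_1\ne x_2$, $y_1\ne y_2$ and $z_1\ne z_2$. Their transversals are
$$c_1=y_2z_1,\qquad c_2=z_2x_1,\qquad c_3=x_2y_1.$$

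For $i\ne j$, the line $c_i$ meets $t_j$ in an inner point $P_{ij}$. Let $\ell_{ij}$ be the third line through $P_{ij}$. The $P_{ij}$ are the six corners of the cube $\{x_1,x_2\}\times\{y_1,y_2\}\times\{z_1,z_2\}$ other than $x_1y_1z_1$ and $x_2y_2z_2$. The $\ell_{ij}$ are the six lines through these last two corners.

If $\{i,j,k\}=\{1,2,3\}$, then $\ell_{ij}$ and $t_k$ are parallel and share a plane. So their representatives are joined by a 2-path through an outer line. By (∗), it follows that $[t_j]\not\sim[\ell_{ij}]$. Hence, if $P_{ij}$ is used, its edge consists of $[c_i]$, exactly one of $[t_j]$ and $[\ell_{ij}]$, and a vertex $v_{ij}\in W$.

Each of $w_1,w_2,w_3$ is adjacent to two of $[t_1],[t_2],[t_3]$ through edges with two vertices in $W$. At least one of the two corresponding lines meets $c_i$. So Lemma 9(c) gives $v_{ij}\notin\{w_1,w_2,w_3\}$. Moreover, if both points $P_{ij}$ on $c_i$ are used, their vertices $v_{ij}$ are distinct by linearity.

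If $s\le4$, each $c_i$ therefore contains an unused point $P_{ij}$. Then $\eta'\ge3$, contrary to (15).

If $s=5$, all six points are used, by (15). A fixed $v\in W\setminus\{w_1,w_2,w_3\}$ then lies in three of their edges, one containing each $[c_i]$. Every $t_j$ meets two of the lines $c_i$, so by Lemma 9(c) none of these three edges contains a $[t_j]$. Each of them therefore contains some $[\ell_{ij}]$. Two of the three lines $\ell_{ij}$ involved pass through the same corner $x_1y_1z_1$ or $x_2y_2z_2$. Their representatives are joined by a 2-path through $v$, contrary to Lemma 9(c).

This completes the proof of (12).

### 6.4 Conclusion

In the case $u>\mu$, take the complete tripartite graph with parts $X,Y,Z$. Add a vertex joined to $\lceil s/2\rceil$ vertices of $X$ and $\lfloor s/2\rfloor$ vertices of $Y$. This is possible because $s=(2\theta+o(1))m$ and $\theta<1$. The resulting tripartite graph $\Gamma'$ has $n$ edges, and its number of triangles is the right side of (12). Thus $|H|\le f(n)$ in this case too.

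We have shown that every sequence with $n\to\infty$ and $|H|\ge f(n)$ has a subsequence on which $|H|=f(n)$. So $\mathrm{ex}_3^{\rm lin}(n,C_5)>f(n)$ holds for only finitely many $n$. Together with the lower bound from Section 2, this proves the first assertion of Theorem 1.

Finally, suppose $m$ is an integer, so that $f(n)=m^3$. The graph $\Gamma'$ has a vertex of degree $s$ with $1\le s<2m$. By (F5), it has fewer than $m^3$ triangles, so the case $u>\mu$ cannot occur. Section 6.1 and (F5) then give $H\cong\mathcal T(K_{m,m,m})$. Hence there is no infinite sequence of other extremal 3-graphs with $n/3$ a perfect square. ∎

## References

[1] G. R. Blakley and P. Roy, A Hölder type inequality for symmetric matrices with nonnegative entries, *Proc. Amer. Math. Soc.* 16 (1965), 1244–1245.

[2] B. Bollobás and E. Győri, Pentagons vs. triangles, *Discrete Math.* 308 (2008), 4332–4336.

[3] Q. Cui, E. Győri, C. Zhang and X. Zhu, The maximum number of triangles in a graph without pentagons, arXiv:2611.33685 (2026). Also listed as *The asymptotic Turán number of the Berge pentagon in triple systems*.

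[4] B. Ergemlidze, E. Győri and A. Methuku, Asymptotics for Turán numbers of cycles in 3-uniform linear hypergraphs, *J. Combin. Theory Ser. A* 163 (2019), 163–181. Claim numbers refer to arXiv:1705.03561.

[5] P. Frankl, Z. Füredi and G. Kalai, Shadows of colored complexes, *Math. Scand.* 63 (1988), 169–178.

[6] Z. Füredi and D. S. Gunderson, Extremal numbers for odd cycles, *Combin. Probab. Comput.* 24 (2015), 641–645.

[7] G. Gao, A. Chang and Q. Sun, Asymptotic Turán number for linear 5-cycle in 3-uniform linear hypergraphs, *Discrete Math.* 346 (2023).
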